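# Sharp asymptotics for Kawasaki dynamics with strongly anisotropic interactions in growing volumes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-dimensional Ising lattice gas with binding energies $U_1>2U_2$ under Kawasaki dynamics, in a box of side $L$ with an open boundary, in the metastable regime. Baldassarri and Nardi estimated the transition time and the spectral gap for fixed $L$ as $\beta\to\infty$, and left open the joint limit $\beta,L\to\infty$. We treat this limit for every speed of growth of $L$. The time from the empty box to the full box is asymptotically exponential with mean $e^{\beta\Gamma}/(\kappa L^2)$ up to an explicit, exponentially large side $L_c$. Beyond $L_c$ this formula fails, and we find the logarithmic asymptotics that replace it. When the supersaturation is small enough, the spectral gap is asymptotic to $\min\{\kappa L^2e^{-\beta\Gamma},\,2\pi^2L^{-2}\}$ in every growing volume. We also obtain the sharp mixing time in exponentially large boxes.

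*AMS 2020 subject classifications.* 60J27; 60K35; 82C20; 82C26.

*Key words and phrases.* Lattice gas, Kawasaki dynamics, metastability, large volume, spectral gap, polymer dynamics.

## 1 Introduction

A supersaturated vapour can survive for a long time before a critical droplet triggers condensation. In a fixed box at very low temperature, this time is determined by the energy landscape. If the box grows as the temperature falls, entropy and transport also matter. The vapour may contain exponentially many particles, and the droplet has to grow to an exponentially large size.

We consider the Ising lattice gas in a box of side $L$, with horizontal and vertical binding energies $U_1>2U_2$. Particles hop inside the box and are exchanged at the boundary with a reservoir of density $e^{-\beta\Delta}$. When $\varepsilon=U_1+U_2-\Delta$ is small and positive, the empty box $\square$ is metastable and the full box $\blacksquare$ is stable.

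For fixed $L$, the energy barrier $\Gamma$ was found in [2]. In [1, Theorems 4.12 and 4.16], Baldassarri and Nardi show that the mean transition time is asymptotic to $K(\Lambda)e^{\beta\Gamma}$. They also determine the spectral gap up to constants depending on $L$, and the mixing time on the logarithmic scale. In [1, Remark 4.14] they single out the joint limit $\beta,L\to\infty$ as the more interesting and harder problem.

Our goal is to solve that problem. Theorem 4.2 gives the sharp transition time in the joint limit, together with the exact size of the box at which the formula stops being true. Theorem 4.3 gives the sharp spectral gap, including its crossover from the nucleation rate to the diffusive rate. Theorem 4.4 gives the sharp mixing time.

The strategy is to split the configurations into a gas and a liquid, and to write each as a dilute polymer gas. Every polymer can be removed over a barrier much lower than $\Gamma$. This yields a Poincaré inequality in each phase, valid in every volume. We then transplant an electrical network describing one critical droplet into the gas. Finally, we compute the diffusive constant of the liquid by freezing one sublattice.

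**State of the art.** The isotropic model in a fixed box was introduced in [9], and its prefactor was studied in [5]. The weakly anisotropic model in a fixed box is treated in [12, 3]. The sliding of a column onto a row, which we use, comes from [12, 2, 1].

For isotropic interactions on a large closed torus, [6] gives the sharp mean time to create a supercritical droplet of bounded size, starting from a last-exit biased law. The paper [4] describes the nucleation time and typical trajectories in that setting. These works do not follow the droplet until it fills the box. Spectral gaps of order $L^{-2}$ for Kawasaki dynamics under mixing conditions go back to [11].

Several of our tools have known origins. Polymer birth-and-death dynamics comes from [8], and its contraction in a size-weighted metric from [7]. Moving particle lemmas for Gibbs measures and for inhomogeneous product measures appear in [14, 13]. The use of flows in a large volume follows [6], and block averaging is standard in hydrodynamic limits [10]. We prove the versions that we need, and we use no result of [1, 2] in the proofs.

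Section 2 defines the model and Section 3 contains model-independent tools. The results are stated in Section 4. Section 5 states four propositions and develops the model-dependent tools. Section 6 deduces the theorems, and Section 7 proves the sharp estimates.

## 2 Definition of the model

### 2.1 The model with open boundary conditions

Let $\Lambda=\{0,\dots,L\}^2$, $\Lambda_0=\{1,\dots,L-1\}^2$ and $\partial^-\Lambda=\Lambda\setminus\Lambda_0$. A configuration $\eta\in\mathcal X$ is a subset of $\Lambda$. Its energy is
$$H(\eta)=\Delta|\eta|-U_1\#\{\text{horizontal bonds in }\eta\cap\Lambda_0\}-U_2\#\{\text{vertical bonds in }\eta\cap\Lambda_0\}.$$
We set $w=e^{-\beta H}$, $Z=\sum_\eta w(\eta)$, $\mu=w/Z$, $\square=\emptyset$ and $\blacksquare=\Lambda_0$. A *hole* is an empty site of $\Lambda_0$.

Put $U=U_1+U_2$ and $\varepsilon=U-\Delta$. Throughout we work in the regime of [1, 2]:
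$$U_1>2U_2,\qquad 0<\varepsilon\le U_2/100,\qquad U_2/\varepsilon\notin\mathbb N .$$

### 2.2 Local Kawasaki dynamics

A *move* is either a jump of a particle to an empty neighbouring site of $\Lambda$, or the creation or annihilation of a particle on $\partial^-\Lambda$. The move $\eta\to\eta'$ occurs at rate $e^{-\beta[H(\eta')-H(\eta)]_+}$. This process is reversible with respect to $\mu$.

We use continuous time. For the discrete-time chain of [1], mean hitting times and the inverse gap are multiplied by the number of oriented bonds.

All limits are taken as $\beta\to\infty$ with $L=L(\beta)\to\infty$. Constants $C,c>0$, and quantities called bounded, do not depend on $\beta$ or $L$. Error terms are uniform in the test functions. Distances are in the supremum norm.

## 3 Model-independent definitions and tools

**1. Dirichlet form, gap and mixing time.** We use the unnormalized quantities
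$$\|f\|^2=\sum_\eta w(\eta)f(\eta)^2,\qquad \mathcal E(f)=\sum_{\text{moves }\{\eta,\eta'\}}\min\{w(\eta),w(\eta')\}\,(f(\eta)-f(\eta'))^2 .$$
The minimum is the *conductance* of the move. The spectral gap is $\mathrm{gap}=\inf_f\mathcal E(f)/\|f-\mu(f)\|^2$.

Let $d(t)$ be the worst-case total variation distance from $\mu$ at time $t$, and let $t_{\rm mix}(\delta)=\inf\{t:d(t)\le\delta\}$. Hitting times are denoted by $\tau$. We write $\nabla_xf$ for the increment of $f$ when site $x$ is flipped, and $\nabla_{xy}f$ for its increment when the contents of $x$ and $y$ are exchanged.

**2. Polymer gases.** Consider finitely many polymers $\gamma$, with sizes $|\gamma|\ge1$, weights $w(\gamma)>0$, and a symmetric, reflexive incompatibility relation $\not\sim$. Let $\nu(\eta)\propto\prod_{\gamma\in\eta}w(\gamma)$ on compatible families, and put
$$\mathcal N(f)=\sum_\eta\nu(\eta)\sum_{\gamma\in\eta}(f(\eta)-f(\eta-\gamma))^2 .$$

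**Lemma 3.1.** *Suppose that $\sum_{\gamma'\not\sim\gamma}|\gamma'|w(\gamma')\le\alpha|\gamma|$ for all $\gamma$, with $\alpha\le1/2$. Then $\mathrm{Var}_\nu(f)\le\mathcal N(f)/(1-\alpha)$. If moreover $|V(\eta)-V(\eta-\gamma)|\le\lambda|\gamma|$ whenever $\gamma\in\eta$, then*
$$\mathrm{Cov}_\nu(V,f^2)\le2\lambda\,\mathcal N(f)^{1/2}\Big(\sum_\eta\nu(\eta)\sum_{\gamma\in\eta}|\gamma|^2(f(\eta)+f(\eta-\gamma))^2\Big)^{1/2}.$$

*Proof.* Let $\mathcal G$ be the generator under which polymers die at rate $1$ and each compatible $\gamma$ is born at rate $w(\gamma)$. Its Dirichlet form is $\mathcal N$. Put $D_\gamma u(\eta)=u(\eta+\gamma)-u(\eta)$ and $\mathrm{Lip}(u)=\max|D_\gamma u(\eta)|/|\gamma|$.

Take a maximizing pair $(\eta,\gamma)$, with $D_\gamma u(\eta)\ge0$ after a change of sign. In $D_\gamma\mathcal Gu(\eta)$, the death of $\gamma$ contributes $-|\gamma|\mathrm{Lip}(u)$. The transitions common to $\eta$ and $\eta+\gamma$ contribute at most $0$. The births blocked by $\gamma$ contribute at most $\alpha|\gamma|\mathrm{Lip}(u)$. Hence $\mathrm{Lip}(\mathcal Gu)\ge(1-\alpha)\mathrm{Lip}(u)$.

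Applied to eigenfunctions, this gives the first claim. For the second, solve $-\mathcal Gu=V-\nu(V)$. Then $\mathrm{Lip}(u)\le2\lambda$, and we apply Cauchy–Schwarz to $\mathrm{Cov}_\nu(V,f^2)=\mathcal N(u,f^2)$. ∎

**3. Exchanges under a product measure.**

**Lemma 3.2.** *Consider a Bernoulli product measure whose odds $\lambda_0,\dots,\lambda_n$ have ratios at most $q$. In its $L^2$ norm, $\|\nabla_{0n}f\|\le q^{3/2}\sum_{i=1}^n\|\nabla_{i-1,i}f\|$.*

*Proof.* Let $D_{ij}=\sum_{\sigma\not\ni i,j}\big(\prod_{k\in\sigma}\lambda_k\big)(f(\sigma\cup i)-f(\sigma\cup j))^2$. Up to a common factor, $\|\nabla_{ij}f\|^2=(\lambda_i+\lambda_j)D_{ij}$.

Suppose that $\lambda_k\le\min(\lambda_i,\lambda_j)$. Realize the jump $i\to j$ as $i\to k\to j$ if $k$ is empty, and as $k\to j$ followed by $i\to k$ otherwise. Minkowski's inequality gives $D_{ij}^{1/2}\le D_{ik}^{1/2}+D_{kj}^{1/2}$.

If $\lambda_0$ and $\lambda_n$ are maximal, we split repeatedly at an interior site of largest odds and get $D_{0n}^{1/2}\le\sum D_{i-1,i}^{1/2}$. In general, raise $\lambda_0$ and $\lambda_n$ to the maximum. This leaves $D_{0n}$ unchanged and multiplies each $D_{i-1,i}$ by at most $q^2$. ∎

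## 4 Main results

### 4.1 Geometric definitions

For a finite $\sigma\subset\mathbb Z^2$, a *run* is a maximal horizontal or vertical segment of $\sigma$. Let $r(\sigma)$ and $v(\sigma)$ count the horizontal and the vertical runs, and let $p(\sigma)$ count the occupied columns. With all bonds interacting, the energy is
$$H_\infty(\sigma)=U_1r(\sigma)+U_2v(\sigma)-\varepsilon|\sigma| .$$
We have $H\ge H_\infty$ on $\mathcal X$, with equality on subsets of $\Lambda_0$. Put
$$l=\lceil U_2/\varepsilon\rceil,\qquad n^*=(2l-1)(l-1)+1=l(2l-3)+2,\qquad \Gamma=(l+1)U_1+(2l-1)U_2-\varepsilon n^* .$$
In [1], $l$ and $\Gamma$ are called $l_2^*$ and $\Gamma^*_{sa}$. Our assumptions give $67U<\Gamma<2l\Delta$.

**Definition 4.1.** The *critical network* has as vertices the sets $\sigma\subset\mathbb Z^2$ with $|\sigma|=n^*$ and $H_\infty(\sigma)\le\Gamma$. Its edges are the jumps between them. Both are taken modulo translations. An edge is *critical* if one of its ends has energy $\Gamma$.

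Let $\mathcal A$ consist of the rectangles of width $2l-1$ and height $l-1$ with one extra particle anywhere. Let $\mathcal B$ consist of the vertices with $r=l$ and $v=2l-2$. Define
$$\kappa=\inf_h\sum_{\{\sigma,\sigma'\}\text{ critical}}(h(\sigma)-h(\sigma'))^2,$$
where $h=1$ on $\mathcal A$, $h=0$ on $\mathcal B$, and $h$ is constant along non-critical edges.

Thus $\kappa$ is an effective conductance that depends on neither $\beta$ nor $L$. Lemma 5.6 shows that $0<\kappa<\infty$.

### 4.2 Sharp asymptotics in the joint limit

Set
$$T=\frac{e^{\beta\Gamma}}{\kappa L^2},\qquad L_c=\Big(\frac{\Gamma-\Delta}2-U_2-\varepsilon\Big)\beta e^{\beta(U_2+\varepsilon)},\qquad W=2Le^{-\beta(U_2+\varepsilon)}+L^2e^{-\beta(U+\varepsilon)}.$$

**Theorem 4.2 (Transition time).**

*(i) If $\limsup L/L_c<1$, then $\mathbb E_\square\tau_\blacksquare=(1+o(1))T$, and $\mathbb P_\square(\tau_\blacksquare>sT)\to e^{-s}$ for every $s>0$.*

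*(ii) If $\liminf L/L_c>1$, then $\log\mathbb E_\square\tau_\blacksquare=(1+o(1))(W+\beta\Delta)$. In particular, $\mathbb E_\square\tau_\blacksquare/T\to\infty$.*

**Theorem 4.3 (Spectral gap).** *If $\varepsilon\le10^{-4}U_2$, then for every $L=L(\beta)\to\infty$,*
$$\mathrm{gap}=(1+o(1))\min\Big\{\kappa L^2e^{-\beta\Gamma},\ \frac{2\pi^2}{L^2}\Big\}.$$
*For $\varepsilon\le U_2/100$ the same formula holds whenever $L\le e^{\beta(\Gamma-13U)/4}$ or $L\ge e^{1200\beta U}$.*

**Theorem 4.4 (Mixing time).** *If $L\le e^{\beta(\Gamma-13U)/6}$, then $d(sT)\to e^{-s}$ for every $s>0$. Hence $t_{\rm mix}(\delta)=(1+o(1))T\log(1/\delta)$ for every $\delta\in(0,1)$.*

We do not claim that the range in Theorem 4.4 is optimal.

**Remark 4.5.** Since $L$ may grow arbitrarily slowly, Theorem 4.2 implies that the fixed-volume prefactor satisfies $K(\Lambda)\sim1/(\kappa|\Lambda|)$. This differs from the order $\log|\Lambda|/|\Lambda|$ stated in [1, Theorem 4.12]. The bounds in [1, Section 7.2] count the contribution of sliding independently of the box, whereas it occurs at every position of the droplet.

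## 5 Model-dependent definitions and tools

### 5.1 Main propositions

We abbreviate
$$\rho=e^{-\beta\Delta},\qquad z=e^{-\beta(U+\varepsilon)},\qquad\zeta=e^{-\beta(U_2+\varepsilon)},\qquad A=e^{12\beta U}.$$
Here $z$ is the relative weight of a hole in the bulk of $\blacksquare$. The number $\zeta$ is that of a non-corner hole in a *side column*, meaning the leftmost or rightmost column of $\Lambda_0$.

Fix an integer $M\ge lU_1/U_2$. A *cluster* is a nearest-neighbour component of $\eta\cap\Lambda_0$. It is *large* if its height is at least $l$ or its width is at least $M$.

The *liquid* $\mathcal X_+$ is the set of configurations with a large cluster, and the *gas* $\mathcal X_-$ is its complement. Let $\nu_\pm=\mu(\cdot\mid\mathcal X_\pm)$ and $\|f\|_\pm=\|f\mathbf 1_{\mathcal X_\pm}\|$. We also split $\mathcal E=\mathcal E_-+\mathcal E_+$, where $\mathcal E_-$ collects the moves between configurations with at most $L^2/5$ particles.

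**Proposition 5.1 (The two phases).** *For large $\beta$ and all $f$,*
$$\|f-\nu_\pm(f)\|_\pm^2\le AL^2\mathcal E(f).$$
*Moreover, $\mu(\mathcal X_-)\le e^{-c\beta L^2}$ and $\log(1/\mu(\blacksquare))=(1+o(1))W+o(1)$. For $x$ at distance at least $cL$ from $\partial^-\Lambda$, we have $\mu(x\notin\eta)=(1+o(1))z$.*

**Proposition 5.2 (Nucleation rate, lower bound).** *For all $f$,*
$$\|f\|_-^2\le T\mathcal E_-(f)+(o(T)+A^2)\mathcal E(f)+o(\|f\|_+^2).$$

**Proposition 5.3 (Nucleation rate, upper bound).** *For every $\delta>0$ there is $F:\mathcal X\to[0,1]$ with $F(\square)=1$, $F(\blacksquare)=0$, $w(\mathrm{supp}\,F)\le e^{C\rho L^2}$ and $\mathcal E(F)\le(1+\delta+o(1))\|F\|^2/T$.*

**Proposition 5.4 (Diffusive constant).** *If $L\ge A^{100}$, then for all $f$,*
$$\|f-\nu_+(f)\|_+^2\le\frac{L^2}{2\pi^2}\mathcal E_+(f)+o(L^2)\mathcal E(f).$$

Proposition 5.1 is proved in Section 5.4, and the other three in Section 7.

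### 5.2 Lemmas on the energy landscape

A *pillar* of $\sigma$ is a vertical segment of $l$ sites contained in $\sigma$. We call $\sigma$ *thin* if it has at most one pillar, and *thick* otherwise. It is *subcritical* if it is thin or $|\sigma|\le n^*$. A *dimer* is a horizontal pair of adjacent particles.

**Lemma 5.5.** *Let $\sigma\subset\mathbb Z^2$ be finite, with $n=|\sigma|\ge1$.*

*(i) If $\sigma$ is thin and $n\ge n^*$, then $H_\infty\ge\Gamma+(r-l-1)U_1$. Equality forces $n=n^*$, with one vertical run of length $l$ and $2l-2$ of length $l-1$.*

*(ii) If $r\ge l$ and $n\le n^*$, then $H_\infty\ge lU_1+\lceil n/l\rceil U_2-\varepsilon n>\Gamma-U_1-2U_2$. Equality in the first inequality forces $r=l$.*

*(iii) If $\sigma$ is subcritical, then $H_\infty\ge\Delta$. Moreover $H_\infty\ge U_1+2U_2$ unless $\sigma$ is a single particle or a dimer.*

*(iv) If $\sigma$ is thin and one jump makes it thick, then $r(\sigma)\ge l+1$.*

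*(v) Let $H_\infty(\sigma)\le\Gamma$, and let $\sigma$ be the union of non-empty, non-adjacent subcritical sets $\sigma_1,\sigma_2$, where $\sigma_1$ has a pillar. Then $\sigma_2$ is a single particle or a dimer. If $n=n^*$, then $H_\infty(\sigma)=\Gamma$ and $\sigma_1$ is connected. If $n>n^*$, then $\sigma_1$ is thick and has $n^*$ particles.*

*Proof.* Let $a=U_2-(l-1)\varepsilon\in(0,\varepsilon)$ and $b=\varepsilon-a$.

(i) Thinness gives $n\le(l-1)v+1$, so $v\ge2l-1$. Now compare
$$H_\infty=U_1r+av-\varepsilon(n-(l-1)v)\quad\text{with}\quad\Gamma=(l+1)U_1+(2l-1)a-\varepsilon.\tag{5.1}$$

(ii) Write $r=l+k$. From $n\le rv$ and $n\le2l^2$ we get $v+2k\ge\lceil n/l\rceil$. The first inequality and its equality case follow from $U_1>2U_2$. The middle expression is at least $lU_1-(2l-2)b$, while $\Gamma-U_1-2U_2=lU_1-(2l-3)b-2\varepsilon$.

(iii) For $r\ge l$, use (i) and (ii). For $2\le r<l$, we have $H_\infty\ge rU_1+v(U_2-r\varepsilon)>2U_1$. For $r=1$, we have $H_\infty=U_1+n(U_2-\varepsilon)$.

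(iv) Suppose that $r(\sigma)\le l$. A vertical jump preserves column counts. So the two pillars after the jump lie in different columns, and one of them is a pillar of $\sigma$. Its rows are all the occupied rows of $\sigma$. The other column has $l$ particles in $\sigma$, so it is a second pillar.

A horizontal jump preserves the occupied rows. These are therefore the $l$ rows of both pillars, and each is a single run of $\sigma$. One pillar lies in $\sigma$, and the jump completes the other. The departure column lies strictly between them, so it is a second pillar of $\sigma$. Both cases contradict thinness.

(v) By (i) and (ii), $H_\infty(\sigma_2)<U_1+2U_2$, and (iii) applies. A single particle has energy $\Delta$ and a dimer has energy $2\Delta-U_1$. For $n^*-1$ and $n^*-2$ particles, the bound in (ii) equals $\Gamma-\Delta$ and $\Gamma-(2\Delta-U_1)$ respectively.

So if $n=n^*$, there is equality in (ii), and every horizontal run of $\sigma_1$ meets the pillar. If $n>n^*$, then (ii) excludes $|\sigma_1|=n^*-1$, and (i) excludes a thin $\sigma_1$ with $|\sigma_1|\ge n^*$. ∎

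**Lemma 5.6.** *We have $2/(l^2+l)\le\kappa<\infty$. In Definition 4.1 one may require that $0\le h\le1$, that $h=1$ on vertices without a pillar, and that $h=0$ on thick vertices with $H_\infty\le\Gamma-\Delta$.*

*Proof.* **Bounds on $\kappa$.** The vertices of $\mathcal A$ are thin and those of $\mathcal B$ are thick. By Lemma 5.5(i) and (iv), the thin end of an edge between a thin and a thick vertex is an equality case of (i) with $r=l+1$. It has energy $\Gamma$, and it is connected because $2(l-1)>l+1$. So the indicator of thinness is admissible and has finite energy.

For the lower bound, start from $[1,2l-1]\times[1,l-1]$ with a particle at $(2l-2,l)$. Shift the last column up by one, particle by particle from the top. Then shift the top row left by one, particle by particle from the left. Do this $l-1$ times. The path ends in $\mathcal B$.

During the vertical shifts, $r=l$ and $v\le2l$. During the horizontal shifts, $r\le l+1$ and $v\le2l-1$. So the path lies in the network, and it has fewer than $(l^2+l)/2$ critical edges.

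**Thick vertices of low energy.** Truncation gives $0\le h\le1$. Suppose that an edge leads from $\sigma$ with $p=2l-2$ to a vertex with $p=2l-3$. The moving particle is alone in its column, and some other column has at least $l+1$ particles. The horizontal run of the moving particle ends at that particle, and there are particles beyond it. Hence $r(\sigma)\ge l+2$ and $H_\infty(\sigma)\ge\Gamma+U_1-U_2$, a contradiction.

So no edge leaves $\{p\le2l-3\}$, and we may set $h=0$ there. These vertices are thick by Lemma 5.5(i). Any other thick vertex with $H_\infty\le\Gamma-\Delta$ has $r=l$ and $v=2l-2$, so it is in $\mathcal B$.

**Vertices without a pillar.** Let $\mathcal Z$ be the set of vertices that consist of a pillar and $2l-2$ further columns of $l-1$ particles each, and that have $v\le2l$. We claim that a thin vertex $\sigma\notin\mathcal Z$ belongs to $\mathcal A$ if it has a neighbour $\sigma'$ that is thick or in $\mathcal Z$. The claim allows us to set $h=1$ on all thin vertices outside $\mathcal Z$, which completes the proof.

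By Lemma 5.5(i), $r(\sigma)\le l$. By (iv), $\sigma'\in\mathcal Z$. By (i) again, $r(\sigma')=l$ or $v(\sigma')=2l-1$.

Suppose first that the jump is vertical, so that column counts agree. If $\sigma$ has no pillar, then an end of the pillar of $\sigma'$ has moved outwards. That column meets all occupied rows of $\sigma$. Every other column is a single run or lies within the rows of the former pillar, so it fills the $l-1$ consecutive occupied rows. Thus $\sigma\in\mathcal A$.

If $\sigma$ has a pillar, then $v(\sigma)>2l$. This forces $v(\sigma')=2l$ and $r(\sigma')=l$. In both configurations all horizontal runs then meet the pillar, so columns on the same side of it are identical. The changed column is therefore alone on its side, and the other $2l-3$ columns are unbroken. This gives $v(\sigma)\le2l$, a contradiction.

Suppose next that the jump is horizontal. Then $\sigma$ consists of one run in each row of the pillar of $\sigma'$, and row counts agree. If $p(\sigma)\le2l-1$, then $\sigma$ consists of a pillar and $2l-2$ columns of $l-1$ particles. For both $\sigma$ and $\sigma'$, the number $v-(2l-1)$ counts the particles missing from the $l-2$ inner rows. So $\sigma\in\mathcal Z$, a contradiction.

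Hence the moving particle is alone in its column in $\sigma$. Say it jumps to the left. At least $l-2$ rows of $\sigma$ end in the arrival column. A column to the right of the particle could hold at most two particles, so it is empty. The particle is thus alone in its row. This is not an inner row, since $v(\sigma')\le2l$. So $\sigma\in\mathcal A$. ∎

We also use the following *corner rule*. A finite connected set that is not a rectangle has an outside site with both a horizontal and a vertical neighbour in the set. Indeed, otherwise vertically adjacent runs would have the same ends. This site lies in the circumscribed rectangle, and filling it lowers the energy by at least $\varepsilon$.

### 5.3 Moving a particle

Choose a parity, and freeze the sites of the other parity to a configuration $\omega$. Let $\|\cdot\|_\omega$ be the norm restricted to configurations that agree with $\omega$. The free sites are then independent, with odds ratios at most $e^{2\beta U}$.

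A *step* is a pair of sites of $\Lambda$ at distance two in a row or column. An *exit* is a site of $\Lambda$ within distance one of $\partial^-\Lambda$.

**Lemma 5.7.** *If $\pi$ is a self-avoiding path of steps between free sites $x$ and $y$, then*
$$\|\nabla_{xy}f\|_\omega\le e^{3\beta U}\sum_{e\in\pi}\|\nabla_ef\|_\omega,\qquad\|\nabla_xf\|_\omega\le Ce^{4\beta U}\Big(\sum_{e\in\pi}\|\nabla_ef\|_\omega+\|\nabla_yf\|_\omega\Big).$$
*Moreover,*
$$\sum_{\text{steps }e}\|\nabla_ef\|^2+\sum_{\text{exits }y}\|\nabla_yf\|^2\le Ce^{2\beta U}\mathcal E(f),\qquad\sum_{x\in\Lambda}\|\nabla_xf\|^2\le Ce^{10\beta U}L^2\mathcal E(f).$$

*Proof.* The first bound is Lemma 3.2. A flip at $x$ is the composition of a flip at $y$ and the exchange of $x$ and $y$, in a suitable order. A flip or an exchange changes $H$ by at most $2U$, so the second bound follows.

An exchange along a step, or a flip at an exit, is the composition of at most two nearby moves. This gives the third bound. For the last one, join each $x$ to an exit along its row, apply Cauchy–Schwarz, and sum over $\omega$ and $x$. ∎

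### 5.4 Polymers and the proof of Proposition 5.1

**The gas.** The polymers of $\nu_-$ are the clusters that are not large, together with the single particles on $\partial^-\Lambda$. They have bounded size, and weight at most $\rho$ by Lemma 5.5(iii). So Lemma 3.1 applies with $\alpha=o(1)$. We write $\mathcal N_\pm$ for the polymer forms of $\nu_\pm$, multiplied by $w(\mathcal X_\pm)$.

Remove a cluster column by column from the left, each column from the top. Neither $r$ nor $v$ ever increases. Each completed column lowers $H$, since $(l-1)\varepsilon<U_2$. So the energy never rises by more than $U_2$, and
$$\mathcal N_-(f)\le Ce^{\beta U}\sum_x\|\nabla_xf\|^2 .$$

**The liquid.** Cut $\Lambda_0$ by a grid into *blocks* with sides between $M$ and $2M$. Two blocks are adjacent if they share a side. A polymer $\gamma$ is the set of holes in a connected component of non-full blocks, and its weight is $w(\blacksquare\setminus\gamma)/w(\blacksquare)$. Each particle on $\partial^-\Lambda$ is a further polymer, of weight $\rho$. We allow a polymer that meets every block only if it leaves a large cluster. The resulting polymer gas is exactly $\nu_+$.

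A set $\gamma$ of holes empties at most $|\gamma|/(L-1)$ rows, and at most as many columns. Hence
$$w(\gamma)\le e^{-\beta(\varepsilon-U/(L-1))|\gamma|}\le e^{-\beta\varepsilon|\gamma|/2}.$$
At most $C^j$ polymers of size $j$ meet a given block. So Lemma 3.1 again applies with $\alpha=o(1)$. Summing over the polymers that cover $k$ given sites, we also get, for fixed $k$,
$$\nu_+(k\text{ given sites are holes})\le2e^{-\beta\varepsilon k/4}.\tag{5.2}$$

**Lemma 5.8.** *There are constants $K_0,c_0>0$ with the following property. Let $\gamma\subset\Lambda_0$ be a polymer of $\eta\in\mathcal X_+$. Let $B$ be a block of $\gamma$ that either is adjacent to a full block or meets a large cluster. Then there is a sequence $x_1,x_2,\dots$ of distinct holes, containing $\gamma$, such that with $\eta_j=\eta\cup\{x_1,\dots,x_j\}$:*

- *$x_1$ is within distance $K_0$ of $B$, and each later term is within distance $K_0$ of an earlier one;*
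- *$x_j$ is adjacent to a large cluster of $\eta_{j-1}$;*
- *$H(\eta_j)\le H(\eta)+U_1-c_0j$.*

*If $B$ is adjacent to a full block, the sequence enumerates $\gamma$ and depends only on $\gamma$ and $B$.*

*Proof.* Let $c_0=\varepsilon-U_2/l$. Consider a vertical segment of length at least $l$, or a horizontal segment of length at least $M$, that lies alongside an occupied segment. If it contains a particle, fill its holes outwards from the particles. Each filling lowers $H$ by at least $\varepsilon$.

If the segment is empty, the first filling costs an extra $U_2$ in the vertical case and $U_1$ in the horizontal case. The completed segment still gains at least $c_0$ per filled site.

A block adjacent to a full block can be filled by such segments. In the first case of the lemma, we fill the blocks of $\gamma$ in a connected order, starting from $B$.

In the second case, take a bounded connected subset of the large cluster that meets $B$ and has height $l$ or width $M$. Fill its circumscribed rectangle by the corner rule. Extend the rectangle by segments until both sides are at least $M$ and it covers $B$. Then continue through the blocks of $\gamma$ as before. ∎

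We call these *filling sequences*. Suppose that each $\eta$ is assigned some filling sequences with distinct first terms. Given $\eta_j=\xi$ and $x_j=x$, there are at most $C^j$ choices for the set $\{x_1,\dots,x_j\}$ and its first term. Therefore
$$\sum_{(\eta,\text{ sequence}):\ \eta_j=\xi,\ x_j=x}w(\eta)\le C^je^{\beta(U_1-c_0j)}w(\xi).\tag{5.3}$$

A polymer with no adjacent full block contains all the holes. So every polymer in $\Lambda_0$ is enumerated by a filling sequence, and we fix one. A particle on $\partial^-\Lambda$ is removed by one flip. Apply Cauchy–Schwarz along the sequence, with weight $2^j$ on the $j$-th term, or weight $1$ if $|\gamma|=1$. By (5.3),
$$\mathcal N_+(f)\le\sum_{\xi\in\mathcal X_+}w(\xi)\sum_xm_x(\xi)(\nabla_xf(\xi))^2,\qquad m_x\le e^{\beta U}.\tag{5.4}$$
Here $w(\xi)m_x(\xi)$ is the sum of $w(\eta)$ times the Cauchy–Schwarz weight, over all $(\eta,\gamma,j)$ with $\eta_j=\xi$ and $x_j=x$.

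**Proof of Proposition 5.1.** The bounds above and Lemma 5.7 give
$$2\mathcal N_\pm(f)\le AL^2\mathcal E(f).\tag{5.5}$$
The Poincaré inequalities follow from Lemma 3.1. Also $w(\mathcal X_-)\le e^{C\rho L^2}$ and $w(\blacksquare)\ge e^{\beta\varepsilon L^2/2}$, which bounds $\mu(\mathcal X_-)$.

Liquid polymers above a large fixed size have total weight $o(z)$ per site. A bounded polymer that does not touch the outer layer of $\Lambda_0$ has energy $U_1r+U_2v+\varepsilon|\gamma|$. Its weight is $o(z)$ unless it is a single hole. A bounded polymer that touches exactly one side has weight $o(\zeta)$, unless it is a single hole in a side column. The corners contribute $o(1)$, and $\partial^-\Lambda$ contributes $o(L\zeta)$.

Hence $\sum_\gamma w(\gamma)=(1+o(1))W+o(1)$. This gives the upper bound on $\log(1/\mu(\blacksquare))$, and the same estimates give the upper bound on $\mu(x\notin\eta)$.

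For the lower bounds, note that other holes can only lower the cost of a hole. So $1/\mu(\blacksquare)\ge(1+\zeta)^{2(L-3)}(1+z)^{(L-3)^2}$ and $\mu(x\notin\eta)\ge z/(1+z)$. ∎

## 6 Proof of the main results

### 6.1 Proof of Theorem 4.3

In Proposition 5.3 we have $\mu(\mathrm{supp}\,F)\to0$. Hence $\mathrm{gap}\le(1+o(1))/T$.

Next take a smooth $\varphi\ge0$ with compact support in $(0,1)^2$, and let $f=\sum_{x\notin\eta}\varphi(x/L)$. By Proposition 5.1, $\mathcal E(f)/Z\le(1+o(1))z\int|\nabla\varphi|^2$. By the FKG inequality, $\mathrm{Var}_\mu(f)\ge(1-o(1))zL^2\int\varphi^2$. Optimizing over $\varphi$ gives $\mathrm{gap}\le(1+o(1))2\pi^2/L^2$.

For the lower bound we may assume $\nu_+(f)=0$, and we use $\|f-\mu(f)\|^2\le\|f\|_-^2+\|f\|_+^2$. If $L\le e^{\beta(\Gamma-13U)/4}$, then $AL^2+A^2=o(T)$. Propositions 5.1 and 5.2 bound the right side by $(1+o(1))T\mathcal E(f)$. If $L\ge A^{100}$, Propositions 5.2 and 5.4 bound it by
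$$T\mathcal E_-(f)+\frac{L^2}{2\pi^2}\mathcal E_+(f)+o(T+L^2)\mathcal E(f)\le(1+o(1))\max\Big\{T,\frac{L^2}{2\pi^2}\Big\}\mathcal E(f).$$
If $\varepsilon\le10^{-4}U_2$, then $\Gamma>6000U$, and the two ranges cover all $L$. ∎

### 6.2 Proof of Theorem 4.4

On the codimension-two space $\{\nu_-(f)=\nu_+(f)=0\}$, Proposition 5.1 gives $\|f\|^2\le AL^2\mathcal E(f)$. So every eigenvalue of minus the generator after $0$ and $\mathrm{gap}$ is at least $1/(AL^2)$.

Since $\min\mu\ge e^{-C\beta L^2}$, these eigenvalues contribute $o(1)$ to $d(t)$ for $t\ge t_0=C'\beta AL^4$. Note that $t_0=o(T)$. Thus $d(t)=b_\beta e^{-t\,\mathrm{gap}}+o(1)$ for $t\ge t_0$, with $b_\beta$ independent of $t$. From $d(t_0)\le1$ we get $b_\beta\le1+o(1)$. Theorem 4.3 now gives $d(sT)\le e^{-s}+o(1)$.

Conversely, let $P_t$ be the semigroup and take $F$ from Proposition 5.3. The spectral radius of $P_t$ restricted to $\mathrm{supp}\,F$ is at most its largest row sum. By Jensen's inequality,
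$$\max_\eta P_t(\eta,\mathrm{supp}\,F)\ge\frac{\langle F,P_tF\rangle}{\|F\|^2}\ge e^{-t\mathcal E(F)/\|F\|^2}.\tag{6.1}$$
As $\mu(\mathrm{supp}\,F)\to0$, we get $d(sT)\ge e^{-s}-o(1)$. ∎

### 6.3 Proof of Theorem 4.2

By passing to subsequences, we may assume that $W/\beta$ converges in $[0,\infty]$. The critical scale needs a separate lemma, which we prove afterwards.

**Lemma 6.1.** *If $\beta\Gamma/2\le W\le C\beta$, then*
$$w(\blacksquare)(f(\blacksquare)-\nu_+(f))^2\le\mathcal E(f)/\rho\quad\text{for all }f,\qquad\mathbb E_\square\tau_\blacksquare\ge\frac c{\beta^2\rho\,\mu(\blacksquare)}.$$

**Case $W=O(\beta)$.** Here $L\le C\beta/\zeta$, so $\rho L^2\to0$ and Theorem 4.4 applies. Let $S=AL^2$ if $W<\beta\Gamma/2$, and $S=1/\rho$ otherwise. By Proposition 5.1 or Lemma 6.1,
$$w(\blacksquare)(f(\blacksquare)-\nu_+(f))^2\le S\mathcal E(f).$$

For $t>0$, the function $f(\eta)=\mathbb E_\eta e^{-\tau_\blacksquare/t}$ minimizes $\mathcal E(f)+\|f\|^2/t$ subject to $f(\blacksquare)=1$. So $\mathcal E(f)\le Z/t$, and $(1-\nu_+(f))^2\le S/(t\mu(\blacksquare))$. Consequently,
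$$\tau_\blacksquare/t\to0\ \text{ in }\mathbb P_\mu\text{-probability whenever }t\mu(\blacksquare)/S\to\infty.\tag{6.2}$$

The side $L_c$ is chosen so that $W+\beta\Delta=\log T+o(\beta)$ at $L=L_c$. If $\limsup L/L_c<1$, then (6.2) applies with $t=T$. With Theorem 4.4, this gives
$$\max_\eta\mathbb P_\eta(\tau_\blacksquare>sT)\le e^{-s}+o(1).$$
By the Markov property, $\tau_\blacksquare/T$ is therefore uniformly integrable.

For the matching lower bound, apply the second inequality in (6.1) to the semigroup killed at $\blacksquare$. Since $\|F-\mathbf 1_\square\|^2\le e^{C\rho L^2}-1\to0$, we get $\mathbb P_\square(\tau_\blacksquare>sT)\ge e^{-s}-o(1)$. This proves (i).

If $\liminf L/L_c>1$, take $t=\beta/(\rho\mu(\blacksquare))$, so that $t/T\to\infty$. Theorem 4.4 and (6.2) give $\mathbb E_\square\tau_\blacksquare\le Ct$. Together with Lemma 6.1, this proves (ii) when $W=O(\beta)$.

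**Case $W/\beta\to\infty$.** Here $\beta+\log L=o(W)$. Propositions 5.1 and 5.2 give $1/\mathrm{gap}\le C(T+A^2+AL^2)$. After time $C\beta L^2/\mathrm{gap}$, the process is at $\blacksquare$ with probability at least $\mu(\blacksquare)/2$, from any start. So $\mathbb E_\square\tau_\blacksquare\le e^{o(W)}/\mu(\blacksquare)$.

By Kac's return-time formula, some neighbour $\eta$ of $\blacksquare$ has $\mathbb E_\eta\tau_\blacksquare\ge c/(L\mu(\blacksquare))$. Each neighbour of $\blacksquare$ has a single local defect. Two distant defects can be interchanged by creating one and then removing the other.

Any two neighbours are thus joined by at most four moves that avoid $\blacksquare$. Each move has probability at least $ce^{-2\beta U}/L^2$ for the jump chain. Every path from $\square$ to $\blacksquare$ visits a neighbour, so $\mathbb E_\square\tau_\blacksquare\ge e^{-o(W)}/\mu(\blacksquare)$. ∎

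**Proof of Lemma 6.1.** Here $L$ is of order $\beta/\zeta$. Let $J$ consist of every second site of the two side columns, corners excluded. Consider the configurations obtained from $\blacksquare$ by emptying $k$ sites of $J$. Let $f_k$ be the average of $f$ over them, and let $w_k=w(\blacksquare)\binom{|J|}k\zeta^k$ be their total weight.

A hole in $J$ is made by a jump to $\partial^-\Lambda$ followed by an annihilation. Hence
$$(f_k-f_{k-1})^2\le\frac{2\mathcal E(f)}{\rho\,k\,w_k}.$$
For $k_*=\lfloor|J|\zeta\rfloor$, we have $w_{k_*}/w(\blacksquare)=e^{(1/2+o(1))W}\ge AL^2$. So Proposition 5.1 gives $w(\blacksquare)(f_{k_*}-\nu_+(f))^2\le\mathcal E(f)$. Summing the increments, we obtain
$$w(\blacksquare)(f_1-f(\blacksquare))^2\le\frac{C\mathcal E(f)}{\beta\rho},\qquad w(\blacksquare)(f_1-\nu_+(f))^2\le\frac{C\mathcal E(f)}{\beta^2\rho}.\tag{6.3}$$
This proves the first claim.

Let $\mathcal K=\{\eta\supset\Lambda_0\}$. The moves leaving $\mathcal K$ have total conductance at most $C\beta\rho\,w(\blacksquare)$. Put $s=\beta^2\rho\,\mu(\blacksquare)$ and $f(\eta)=\mathbb E_\eta e^{-s\tau_{\mathcal K}}$. Comparison with $\mathbf 1_{\mathcal K}$ gives
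$$\mathcal E(f)+s\|f\|^2\le C\beta\rho\,w(\blacksquare).$$
So $\nu_+(f)\to0$, and $f_1\to0$ by (6.3). A single hole moves along a side column with conductance at least $\zeta w(\blacksquare)$, and $\beta\rho L/\zeta\to0$. Therefore $f(\blacksquare\setminus x)\to0$ uniformly over $x$ in the side columns.

It remains to show that from any configuration with exactly one hole, such a state $\blacksquare\setminus x$ is reached before $\mathcal K$ with probability at least $c$. This gives $f(\square)\le1-c/2$, and hence $\mathbb E_\square\tau_\blacksquare\ge c/(2s)$.

While there is one hole, a particle on $\partial^-\Lambda$ is annihilated at rate $1$ and approaches the hole at a bounded rate. From distance $j$ it fills the hole with probability at most $Ce^{-cj}$. With probability at least $c$, the particles of $\partial^-\Lambda$ within a large fixed distance of the hole are annihilated before anything else happens there. Then, with probability at least $1/2$, none of the remaining ones fills the hole.

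The horizontal coordinate of the hole is a simple random walk until the hole enters a side column. With high probability this takes time at most $\beta L^2$, of which at most $\beta$ is spent next to a side column. Wait a further time $\beta^2$. Since $\beta^2\rho L^2\to0$, each of the following has probability $o(1)$ during the whole period:

- A newly created particle fills the hole. Such particles are created at rate $O(\rho)$.
- A second hole appears. This has rate $O(\beta\rho)$, or $O(e^{-\beta U_2})$ when the hole is within distance one of a side column.
- The hole leaves the side column. This has rate $e^{-\beta U_1}$.

At the end of the period, $\partial^-\Lambda$ is empty with high probability. ∎

## 7 Proof of the sharp estimates

### 7.1 Lower bound: proof of Proposition 5.2

**Step 1. Paths for one droplet.** Fix $\delta>0$. By compactness, $\kappa$ is the supremum of the effective conductances of the finite subnetworks. Apply Thomson's principle to one of them and decompose the flow into paths. We obtain a random path from $\mathcal A$ to $\mathcal B$, taking finitely many values, such that
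$$\sum_{e\text{ critical}}q(e)^2\le(1+\delta)/\kappa,\tag{7.1}$$
where $q(e)$ is the expected number of uses of $e$. Lift these paths to $\mathbb Z^2$.

An *addition* is a passage $\sigma\to\sigma\cup y$ in which $\sigma$ is empty or connected, $y$ is joined to infinity by empty sites, and $H_\infty(\sigma)+\Delta<\Gamma$. We extend each path by additions at both ends.

At the start, we build the rectangle of $\mathcal A$ column by column and then add the extra particle. Throughout, $H_\infty(\sigma)+\Delta\le\Gamma-U_1+2U_2<\Gamma$.

A vertex of $\mathcal B$ has a pillar that meets all its horizontal runs. It is therefore a $(2l-2)\times l$ rectangle with $l-2$ sites missing at the ends of its rows. We complete it by the corner rule, with $H_\infty(\sigma)+\Delta\le\Gamma-\varepsilon$. We then add columns, with $H_\infty(\sigma)+\Delta\le\Gamma-(l\varepsilon-U_2)$, until we reach a rectangle $Q$ of height $l$ with $H_\infty(Q)<0$.

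All these configurations lie within a bounded distance $R_0$ of the origin. Fix an even integer $R>4lM+10R_0$.

**Step 2. Typical environments.** Let $D=\lceil e^{\beta U}\rceil$. There are two cases.

- *Case I: $L\le D^2$.* Let $X$ be the set of sites at distance more than $3R$ from $\partial^-\Lambda$, and let $V_x=\Lambda$.
- *Case II: $L>D^2$.* Let $X$ be the set of sites at distance more than $5D$ from $\partial^-\Lambda$. Let $V_x$ and $Y_x$ be the boxes of radii $4D$ and $D$ around $x$.

A particle is *lonely* if there is no other within distance $R$. Call $\xi\in\mathcal X_-$ *$i$-typical at $x\in X$* if $|\xi|\le L^2/10$ and the following hold.

(a) No particle lies within distance $2R$ of $x$.

(b) For every $R\times R$ square, the polymers meeting it have total energy less than $\Gamma/2$. In Case II we require this only for squares within distance $3D$ of $x$.

(c) In Case II, $Y_x$ contains at least $(1-1/\beta)\rho|Y_x|-i$ lonely particles.

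Define
$$a_i(\sigma)^2=\sum_{x\in X}\ \sum_{\xi\ i\text{-typical at }x}w(\xi)\,f(\xi\cup(\sigma+x))^2 .$$

Condition on the polymers not contained in $V_x$. The others form a polymer gas to which Lemma 3.1 applies. In it, (a) fails with probability $O(\rho)$, and (b) with probability $O(D^4e^{-\beta\Gamma/2})$. The number of lonely particles in $Y_x$ has mean at least $(1-C\rho)\rho|Y_x|$ and variance at most $C\rho|Y_x|$.

So the event $\mathcal D_x$ that one of (a)–(c) fails for $i=0$ has conditional probability $o(1)$. In this conditional gas,
$$\mathbb E[f^2\mathbf 1_{\mathcal D_x}]\le o(1)\,\mathbb E[f^2]+2\mathrm{Var}(f).$$
Each polymer lies in at most $CD^4$ of the sets $V_x$. Also, if $|\xi|>L^2/10$, then $\mathcal D_x$ holds for at least $L^2/20$ sites $x\in X$. Summing over $x$ and using (5.5), we get
$$a_0(\emptyset)^2\ge(1-o(1))L^2\|f\|_-^2-CD^4AL^2\mathcal E(f).\tag{7.2}$$
At the other end of the path, $Q$ is a large cluster, so
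$$a_i(Q)^2\le L^2e^{\beta H_\infty(Q)}\|f\|_+^2=o(L^2)\|f\|_+^2.\tag{7.3}$$

**Step 3. Jumps.** Let $e=\{\sigma,\sigma'\}$ be a jump on one of the paths. In the corresponding move in $\Lambda$, the droplet is the set of particles within distance $2R_0$ of the bond. So the move determines the edge of the network, the position of the droplet and the environment. Hence
$$|a_i(\sigma)-a_i(\sigma')|^2\le e^{\beta\max\{H_\infty(\sigma),H_\infty(\sigma')\}}\mathcal E_e(f),\qquad\sum_e\mathcal E_e(f)\le\mathcal E_-(f),\tag{7.4}$$
where $\mathcal E_e$ collects the moves arising from the edge $e$ of the network.

**Step 4. Additions.** We claim that for an addition $\sigma\to\sigma\cup y$,
$$a_i(\sigma)\le(1+o(1))\,a_{i+1}(\sigma\cup y)+\big(o(e^{\beta\Gamma})\mathcal E(f)\big)^{1/2}.\tag{7.5}$$

Let $\xi$ be $(i+1)$-typical at $x$, and put $\eta=\xi\cup(\sigma+x)$. For $u\in\mathbb Z^2\setminus\eta$, set $\phi(u)=f(\eta\cup u)$ if $u\in\Lambda$, and $\phi(u)=f(\eta)$ otherwise.

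Tile $\mathbb Z^2$ by squares of side $R/2$. By (b), fewer than $l$ polymers meet any two adjacent tiles in the relevant region. Together with (a), this shows that each tile has an empty row and an empty column, and that adjacent tiles are crossed by a common empty line. The empty sites therefore contain a coarse copy of the square lattice, with paths of bounded length and bounded overlap. The site $x+y$ is joined to it by a bounded path.

In Case I, let $u$ be a site at distance $R+1$ from $\Lambda$. In Case II, let $u$ be any site of $Y_x$ at distance more than $R$ from $\eta$. The effective resistance between $u$ and $x+y$ through empty sites is at most $C\log D\le C\beta$. In Case II this uses only sites within distance $D+R$ of $x$.

Each move of the extra particle has conductance at least $\rho\,w(\eta)$, and it determines $\eta$. Thus
$$\sum_x\sum_\xi w(\xi)\max_u(\phi(u)-\phi(x+y))^2\le C\beta N e^{\beta(H_\infty(\sigma)+\Delta)}\mathcal E(f),$$
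where $N$ bounds the number of sites $x$ that give rise to the same move. Always $N\le CD^4$. If $H_\infty(\sigma)\ge\Gamma/2$, then $N=1$ by (b). In both situations the right side is $o(e^{\beta\Gamma})\mathcal E(f)$.

In Case I, $\phi(u)=f(\eta)$, and (7.5) follows from Minkowski's inequality.

In Case II we take the extra particle from the gas. Removing a lonely particle from an $i$-typical environment leaves an $(i+1)$-typical one. By (c),
$$a_i(\sigma)^2\le\frac{\rho}{(1-1/\beta)\rho|Y_x|-i}\sum_x\ \sum_{\xi\ (i+1)\text{-typical at }x}w(\xi)\sum_u\phi(u)^2 .$$
The prefactor is $(1+o(1))/|Y_x|$, and (7.5) follows again.

**Step 5. Conclusion.** Chain (7.4) and (7.5) along each path, and average over the paths. By Cauchy–Schwarz, (7.1) and (7.3),
$$a_0(\emptyset)\le\Big(\frac{1+\delta}\kappa e^{\beta\Gamma}\mathcal E_-(f)\Big)^{1/2}+\big(o(e^{\beta\Gamma})\mathcal E(f)\big)^{1/2}+o(L)\|f\|_+ .$$
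Combine this with (7.2). Since $D^4A=o(A^2)$ and $\delta$ is arbitrary, the proposition follows. ∎

### 7.2 Upper bound: proof of Proposition 5.3

Take $h$ as in Lemma 5.6, with energy at most $(1+\delta/2)\kappa$, and fix a large $R$. Let $\theta(\sigma)$ equal $0$ if $\mathrm{diam}\,\sigma\le\sqrt R$ and $1$ if $\mathrm{diam}\,\sigma\ge R$, and let it be affine in $\log\mathrm{diam}\,\sigma$ in between. Put $h_R=\max(h,\theta)$.

By Lemma 5.5(v), a disconnected vertex with a pillar has energy $\Gamma$ and consists of a connected set and a single particle or dimer. There are $O(j)$ such vertices of diameter $j$. On vertices without a pillar, $h=1$. So $h_R$ is admissible and keeps the properties in Lemma 5.6. Its energy exceeds that of $h$ by at most
$$C\sum_{j\le R}\frac{j}{(j\log R)^2}\le\frac C{\log R}.$$
Choose $R$ so that the energy of $h_R$ is at most $(1+\delta)\kappa$.

For a finite $\sigma\subset\mathbb Z^2$, define
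$$g(\sigma)=\begin{cases}0&\text{if }H_\infty(\sigma)>\Gamma\text{ or }\sigma\text{ is not subcritical},\\ h_R(\sigma)&\text{if }\sigma\text{ is a vertex of the network},\\1&\text{otherwise.}\end{cases}$$
The *clouds* of $\sigma$ are its components when particles at distance at most $R$ are linked. Put $F(\sigma)=\prod g(\gamma)$, the product being over the clouds of $\sigma$.

By (5.1) and Lemma 5.5(iii), clouds with $g\ne0$ have bounded size and energy at least $\Delta$. Hence $w(\mathrm{supp}\,F)\le e^{C\rho L^2}$ and $F(\blacksquare)=0$.

**We claim that $F=g$ on $\{H_\infty\le\Gamma\}$.** Suppose that $\sigma$ has at least two clouds. If one of them is not subcritical, both sides vanish. Otherwise every cloud has energy between $\Delta$ and $\Gamma-\Delta$. If $\sigma$ has no pillar, or if $|\sigma|\le n^*$, both sides equal $1$.

In the remaining case, a cloud $\sigma_1$ has a pillar and $|\sigma|>n^*$. The other clouds have total energy less than $U_1+2U_2<2\Delta$, so there is only one. By Lemma 5.5(v), $\sigma_1$ is a thick vertex. Its energy is at most $\Gamma-\Delta$, so $g(\sigma_1)=0=g(\sigma)$. The claim is proved.

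By Lemma 5.5(i) and (iv), a jump within $\{H_\infty\le\Gamma\}$ can change $g$, and hence $F$, only if it is a critical edge.

Now consider a move $\eta\to\eta'$ in $\Lambda$. Let $\sigma$ be the union of the clouds of $\eta$ within distance $R$ of the sites involved, and write $\eta=\xi\cup\sigma$ and $\eta'=\xi\cup\sigma'$. Both $F$ and $w$ factorize. The move contributes to $\mathcal E(F)$ only if $\sigma$ has bounded size and diameter. The sum over $\xi$ gives a factor $\sum_\xi w(\xi)F(\xi)^2\le\|F\|^2$.

Since $H\ge H_\infty$, the critical edges contribute at most $(1+\delta)\kappa|\Lambda|e^{-\beta\Gamma}\|F\|^2$. Jumps with an end above $\Gamma$ contribute $o(L^2)e^{-\beta\Gamma}\|F\|^2$. Creations with $H_\infty(\sigma)+\Delta\ge\Gamma$ contribute $O(L)e^{-\beta\Gamma}\|F\|^2$.

Finally, consider a creation with $H_\infty(\sigma)+\Delta<\Gamma$. The new particle can be walked away from $\Lambda$ in $\mathbb Z^2$ with $H_\infty<\Gamma$ throughout. So $F(\sigma')=F(\sigma)$, and this move contributes nothing. ∎

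### 7.3 The diffusive constant: proof of Proposition 5.4

Let $L\ge A^{100}$ and $\nu_+(f)=0$, and put $\Theta=L^2\mathcal E(f)+\|f\|_+^2$. It suffices to prove, for each fixed small $\delta>0$, that
$$\|f\|_+^2\le(1+C\delta)\frac{L^2}{2\pi^2}\mathcal E_+(f)+o(\Theta).\tag{7.6}$$

**Step 1. Very large polymers.** Let $\mathcal L\subset\mathcal X_+$ be the set of configurations with a polymer $\gamma$ of size more than $L^{3/2}$. We claim that
$$\|f\mathbf 1_{\mathcal L}\|^2\le AL^{-1/8}\Theta.\tag{7.7}$$

Let $n=\lfloor L^{1/4}\rfloor$, and let $s(\eta)$ count the particles in large clusters. For $\eta\in\mathcal L$, we compare $f(\eta)$ with $f(\eta_n)$ along filling sequences of $\gamma$. By (5.3), the terms $w(\eta)f(\eta_n)^2$ sum to at most $L^{-1}\|f\|_+^2$.

Suppose that $s(\eta)>n$. If fewer than $n/(8M^2)$ blocks lie outside $\gamma$, then at least $cn$ blocks of $\gamma$ meet a large cluster. Otherwise, by the isoperimetric inequality in the grid, at least $c\sqrt n$ blocks of $\gamma$ are adjacent to full blocks. Either way, Lemma 5.8 gives $c\sqrt n$ filling sequences with distinct first terms. We average over them. By (5.3) and Lemma 5.7, the increments contribute at most $Cn^{-1/2}e^{11\beta U}L^2\mathcal E(f)$.

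Suppose that $s(\eta)\le n$, and use one sequence. Then $s(\eta_j)\le Cn$ for $j\le n$. So $\xi=\eta_{j-1}$ has runs of length at most $Cn$, and given $\xi$ there are at most $Cn$ possibilities for $x_j$.

Bring the new particle to $x_j$ along its row from the left. If $y,y'$ are consecutive empty sites of that row, pass from $\xi\cup y$ to $\xi\cup y'$ by shifting the run between them. For the first pair, $y$ lies outside $\Lambda$ and the shift ends with a creation. This path has $O(L)$ moves and raises the energy by at most $3U$. Each move determines $\xi\cup\{y,y'\}$, and hence determines $\xi$ up to $Cn^2$ choices.

By (5.3), these increments contribute at most $Ce^{4\beta U}n^3L\,\mathcal E(f)$. This proves (7.7).

**Step 2. Local statistics.** Fix a large integer $K$, and put $D=\lfloor L/A\rfloor$. Cut the sites at distance at least $D$ from $\partial^-\Lambda$ by a grid into boxes with sides between $D$ and $2D$. A *cell* is the intersection of a box with a coset of $2\mathbb Z^2$. A *band* is the union of the rows, or of the columns, of $\Lambda$ that meet a given box.

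For $x$ in a cell, we bound the function $m_x$ in (5.4) by a local function. The part of $m_x$ coming from polymers of size at most $2K$ is already local. Its $\nu_+$-mean is at most $(1+o(1))z$, since single holes dominate and have Cauchy–Schwarz weight $1$.

For larger polymers, the terms with $j>K$ sum to at most $z^2$ by (5.3). The terms with $j\le K$ occur only if $\xi$ has at least $K$ holes within distance $2KK_0$ of $x$. By (5.2), for $K$ large, there is thus a function $\bar m_x\ge m_x$ of bounded range with
$$\bar m_x\le Ce^{\beta U},\qquad\nu_+(\bar m_x)\le(1+o(1))z .$$

Call a site of $\mathbb Z^2$ *vacant* if it is not in $\eta\cap\Lambda_0$. A site $x\in\Lambda$ is *clean* if no vacant site of the opposite parity lies within distance $5K$. It is *crowded* if at least $K$ such sites lie within distance $100K^2$. Put
$$\psi_x=\beta\,\mathbf 1\{x\text{ is not clean}\}+A\,\mathbf 1\{x\text{ is crowded}\}.$$

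Consider the averages of $\bar m_x/z$ over the cells, and the averages of $\beta^2(\psi_x+\mathbf 1\{x\notin\eta\})$ over the cells and the bands. There are at most $CA^2$ averages. By (5.2), for $K$ large, their means are at most $1+o(1)$. Let $\chi$ equal $1$ when their maximum is at most $1+\delta$ and $0$ when it is at least $1+2\delta$, with linear interpolation.

One flip changes each average, and $\chi$, by at most $\lambda=A^4/L^2$. By Lemma 3.1, each average has variance at most $\lambda^2L^2$. Hence $\nu_+(1-\chi)\to0$.

Now use the covariance bound of Lemma 3.1 with $V=1-\chi$. We have $\sum_{\gamma\in\eta}|\gamma|^2\le CL^{7/2}+CL^4\mathbf 1_{\mathcal L}$ and $\sum_\gamma|\gamma|^2w(\gamma)\le L^2$. With (5.5) and (7.7), this gives
$$\|(1-\chi)^{1/2}f\|_+^2\le o(\Theta)+CA^5L^{-1/16}\Theta=o(\Theta).$$

Apply the variance bound of Lemma 3.1 and (5.4) to $\chi f$. The terms containing $\nabla_x\chi$ are at most $A\lambda^2L^2\|f\|_+^2=o(\Theta)$. We obtain
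$$\|f\|_+^2\le\sum_{\xi\in\mathcal X_+:\,\chi(\xi)>0}w(\xi)\sum_xm_x(\xi)(\nabla_xf(\xi))^2+o(\Theta).\tag{7.8}$$

**Step 3. Averaging within cells.** By Lemma 5.7, with paths to the nearest side, the sites outside the cells contribute at most $AD^2\mathcal E(f)=o(\Theta)$ to (7.8).

A *line* is the set of sites of one parity in a row or column of $\Lambda$. It is *regular* if the sum of $\psi_x$ over it is at most $L/\beta$. A site is *usable* if it is clean and both its lines are regular. Usability depends only on the sites of the opposite parity. If $\chi(\xi)>0$, then a band contains at most $CD/\beta$ irregular lines. So a fraction $1-o(1)$ of each cell is both usable and occupied.

For occupied sites $x,y$ of a cell,
$$(\nabla_xf(\xi))^2\le(1+\delta)(\nabla_yf(\xi))^2+(1+\delta^{-1})(f(\xi\setminus x)-f(\xi\setminus y))^2 .$$
Average this over the usable occupied $y$ and insert it in (7.8). For the last term, use Lemma 5.7 along paths of steps with one turn. Its total contribution is at most $AD^2\mathcal E(f)=o(\Theta)$. Therefore
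$$\|f\|_+^2\le(1+C\delta)\,z\sum_{\text{parities}}\ \sum_\omega\ \sum_{y\text{ usable}}G_\omega(y)^2+o(\Theta),\qquad G_\omega(y)=\|\mathbf 1_{\{y\in\xi\}}\nabla_yf\|_\omega .\tag{7.9}$$
Here $y$ runs over the free sites, and $\omega$ runs over the frozen configurations with at least $L^2/4$ particles.

**Step 4. One-dimensional inequalities.** Fix the parity and $\omega$, and write $G=G_\omega$. In the following sums, $\xi$ agrees with $\omega$. For a nearest-neighbour bond $e=\{u,u'\}$, put
$$d_e^2=\sum_{\xi\supset e}w(\xi)(f(\xi\setminus u)-f(\xi\setminus u'))^2 .$$
The move $\{\xi\setminus u,\xi\setminus u'\}$ determines $(\xi,e)$, and its conductance is at least $zw(\xi)$. Hence
$$z\sum_\omega\sum_ed_e^2\le\mathcal E_+(f).\tag{7.10}$$

Call a free site *covered* if none of its four neighbours is vacant. For distinct covered sites $y,y'$,
$$G(y)^2=\sum_{\xi\ni y,y'}w(\xi)\big[(f(\xi\setminus y)-f(\xi))^2+z(f(\xi\setminus\{y,y'\})-f(\xi\setminus y'))^2\big].$$
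The same formula holds with $y$ and $y'$ interchanged. By the triangle inequality,
$$(G(y)-G(y'))^2\le(1+z)\sum_{\xi\ni y,y'}w(\xi)(f(\xi\setminus y)-f(\xi\setminus y'))^2.\tag{7.11}$$

The clean sites of a regular line cut it into intervals. Assign the value $0$ to the two ends of the line, and let $\Delta_IG$ be the increment of $G$ over an interval $I$.

A site that is not crowded has a clean site within distance $20K^2$ on each side along its line. Indeed, each vacant site spoils at most $5K+1$ sites of the line. We now give each interval an integer resistance $r_I$, according to three cases.

1. *The ends are clean sites at distance two.* Put $r_I=1$. By (7.11), $(\Delta_IG)^2\le2(1+z)(d_e^2+d_{e'}^2)$, where $e,e'$ are the two bonds between the ends.

2. *The interval is longer, and its first end is a clean site that is not crowded.* Put $r_I=\lceil\beta\rceil$. Among the $K$ parallel segments at offsets $0,4,\dots,4(K-1)$, one consists of covered sites. The two clean ends are joined to it through covered sites. So $(\Delta_IG)^2\le C\sum d_e^2$, the sum being over the bonds within a bounded distance.

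3. *All other intervals, including the two at the ends.* Put $r_I=\lceil A\rceil|I|$, where $|I|$ is the length. By (7.11) and Lemma 5.7, $(\Delta_IG)^2\le Ce^{8\beta U}|I|\sum\|\nabla f\|_\omega^2$, the sum being over the steps and exits in $I$.

An interval of the second type contains a site that is not clean. An interval of the third type contains at least $c|I|$ crowded sites. The total resistance of a regular line is therefore at most
$$L/2+C\sum_x\psi_x=(1+o(1))L/2 .$$

Replace each interval by $r_I$ unit edges and interpolate linearly. The Dirichlet Poincaré inequality on a path gives
$$\sum_{y\text{ clean}}G(y)^2\le(1+o(1))\frac{L^2}{4\pi^2}\sum_I\frac{(\Delta_IG)^2}{r_I}.$$

Multiply by $z$, and sum over $\omega$ and over all regular horizontal and vertical lines. By (7.10), intervals of the first type contribute at most $2(1+z)\mathcal E_+(f)$ to $z\sum(\Delta_IG)^2/r_I$. Those of the second type contribute $O(\mathcal E(f)/\beta)$. By Lemma 5.7, those of the third type contribute $o(\mathcal E(f))$.

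Each usable site is counted twice. So for each parity,
$$z\sum_\omega\sum_{y\text{ usable}}G_\omega(y)^2\le\frac{L^2}{4\pi^2}\mathcal E_+(f)+o(\Theta).$$
Adding the two parities in (7.9) gives (7.6). ∎

## References

[1] S. Baldassarri, F. R. Nardi, Critical droplets and sharp asymptotics for Kawasaki dynamics with strongly anisotropic interactions, *J. Stat. Phys.* 186 (2022), 34. Numbering as in arXiv:2108.03133.

[2] S. Baldassarri, F. R. Nardi, Metastability in a lattice gas with strong anisotropic interactions under Kawasaki dynamics, *Electron. J. Probab.* 26 (2021). arXiv:2007.04063.

[3] S. Baldassarri, F. R. Nardi, Critical droplets and sharp asymptotics for Kawasaki dynamics with weakly anisotropic interactions, *Stochastic Process. Appl.* 147 (2022), 107–144.

[4] S. Baldassarri, A. Gaudillière, F. den Hollander, F. R. Nardi, E. Olivieri, E. Scoppola, Homogeneous nucleation for two-dimensional Kawasaki dynamics, arXiv:2406.02099.

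[5] A. Bovier, F. den Hollander, F. R. Nardi, Sharp asymptotics for Kawasaki dynamics on a finite box with open boundary, *Probab. Theory Related Fields* 135 (2006), 265–310.

[6] A. Bovier, F. den Hollander, C. Spitoni, Homogeneous nucleation for Glauber and Kawasaki dynamics in large volumes at low temperatures, *Ann. Probab.* 38 (2010), 661–713.

[7] Z. Chen, A. Galanis, L. A. Goldberg, W. Perkins, J. Stewart, E. Vigoda, Fast algorithms at low temperatures via Markov chains, arXiv:1901.06653.

[8] R. Fernández, P. A. Ferrari, N. L. Garcia, Measures on contour, polymer or animal models. A probabilistic approach, arXiv:math/9804031.

[9] F. den Hollander, E. Olivieri, E. Scoppola, Metastability and nucleation for conservative dynamics, *J. Math. Phys.* 41 (2000), 1424–1498.

[10] C. Kipnis, C. Landim, *Scaling Limits of Interacting Particle Systems*, Springer, 1999.

[11] S. L. Lu, H.-T. Yau, Spectral gap and logarithmic Sobolev inequality for Kawasaki and Glauber dynamics, *Comm. Math. Phys.* 156 (1993), 399–433.

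[12] F. R. Nardi, E. Olivieri, E. Scoppola, Anisotropy effects in nucleation for conservative dynamics, *J. Stat. Phys.* 119 (2005), 539–595.

[13] J. Quastel, Bulk diffusion in a system with site disorder, *Ann. Probab.* 34 (2006), 1990–2036.

[14] H. Spohn, H.-T. Yau, Bulk diffusivity of lattice gases close to criticality, *J. Stat. Phys.* 79 (1995), 231–241.
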